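# Fano fivefolds of index two with Picard number greater than one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all Fano fivefolds of index two whose Picard number is at least two, with no assumption on their extremal contractions.

## 1. Introduction

Let $X$ be a complex Fano manifold of dimension $n$. Its *index* is the largest integer dividing $-K_X$ in $\operatorname{Pic}X$. Kobayashi and Ochiai showed that index at least $n$ characterizes projective spaces and quadrics. The manifolds of index $n-1$ and $n-2$ were classified by Fujita, Mukai and Mella [Fu2, Mu, Me]. For index $n-3$ and Picard number $\rho_X\ge2$ the classification is known when $n\ge 6$, by work of Wiśniewski and his collaborators (see [Wi2, BW]). Watanabe has obtained related results for pseudoindex at least $n/2$ [Wa1, Wa2]. These do not reach the remaining case, $n=5$.

For fivefolds of index two, Chierici and Occhetta determined the possible cones of curves [CO1] and classified the blow-ups along smooth centers [CO2]. Novelli and Occhetta classified the $\mathbb P^1$-bundles [NO], leaving open the case of a base of index one. Sato studied the toric case [Sa].

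In this paper we remove the blow-up assumption from the main theorem of [CO2], and so complete the classification. After the reductions of Section 3, three situations remain:

- $\rho_X=2$, with one contraction of fiber type and one birational contraction having a fiber of dimension at least three (Section 4);
- $\rho_X=2$, with two contractions of fiber type (Section 5);
- $\rho_X\ge3$, with no $\mathbb P^1$-bundle structure (Section 6).

The main difficulty for $\rho_X=2$ is to show that minimal curves of the two extremal rays generate $H_2(X,\mathbb Z)$. We combine vanishing of Hilbert polynomials, the Hodge–Riemann relations and estimates of multiplicities at a general point. The targets of the contractions can then be recognized, and the equations of $X$ follow from Riemann–Roch.

In the table below, $V_d$ is a del Pezzo fourfold of Picard number one and degree $d\le 5$. On a projective bundle, $\xi$ is the tautological class and $A$ is the ample generator of the base. We write $\mathcal U,\mathcal Q$ for the universal bundles on a Grassmannian of lines and $\mathcal S$ for the spinor bundle on $\mathbb Q^3$. As in [CO2], a ray has type $F$ if it is of fiber type, $D_i$ if it contracts a divisor to a variety of dimension $i$, and $S$ if it is small.

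**Theorem 1.1.** *Let $X$ be a Fano fivefold of index two with $\rho_X\ge2$, and write $-K_X=2H$. Then one of the following holds:*

1. *$X=\mathbb P^1\times Y$, where $Y$ is a Fano fourfold of even index (see [Fu2, Mu, Wi1]);*
2. *$X$ is one of the blow-ups along a surface in cases (b1)–(g1) of [CO2, Theorem 1.1];*
3. *$X$ is a smooth member of one of the following families.*

*The general member of each family is a Fano fivefold of index two with the indicated cone.*

| $NE(X)$ | No. | $X$ | $H^5$ |
|---|---|---|---|
| $F,D_0$ | (1) | $\mathbb P_Y(\mathcal O\oplus\mathcal O(a))$, with $(Y,a)=(\mathbb P^4,1),(\mathbb P^4,3),(\mathbb Q^4,2),(V_d,1)$ | $211,341,242,31d$ |
| $F,D_1$ | (2) | divisor of class $\xi+2A$ in $\mathbb P_{\mathbb P^4}(\mathcal O^2\oplus\mathcal O(1))$ | 83 |
| | (3) | divisor of class $\xi+A$ in $\mathbb P_{\mathbb P^4}(\mathcal O^2\oplus\mathcal O(2))$ | 179 |
| | (4) | divisor of class $\xi+A$ in $\mathbb P_{\mathbb Q^4}(\mathcal O^2\oplus\mathcal O(1))$ | 114 |
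| | (5) | double cover of $\mathbb P_{\mathbb P^3}(\mathcal O^2\oplus\mathcal O(1))$, with branch class $2\xi+2A$ | 52 |
| | (6) | divisor of class $2\xi$ in $\mathbb P_{\mathbb P^3}(\mathcal O^3\oplus\mathcal O(2))$ | 116 |
| | (7) | divisor of class $2\xi$ in $\mathbb P_{\mathbb Q^3}(\mathcal O^3\oplus\mathcal O(1))$ | 104 |
| $F,S$ | (8) | divisor of class $\xi+A$ in $\mathbb P_{\mathbb P^4}(\mathcal O\oplus\mathcal O(1)^2)$ | 129 |
| | (9) | divisor of class $2\xi$ in $\mathbb P_{\mathbb P^3}(\mathcal O^2\oplus\mathcal O(1)^2)$ | 98 |
| | (10) | divisor of class $2\xi-A$ in $\mathbb P_{\mathbb P^3}(\mathcal O\oplus\mathcal O(1)^3)$ | 129 |
| $F,F$ | (11) | divisor of type $(1,b)$ in $\mathbb P^2\times Y$, with $(Y,b)=(\mathbb P^4,1),(\mathbb P^4,3),(\mathbb Q^4,2),(V_d,1)$ | $160,35,50,15d$ |
| | (12) | double cover of $\mathbb P^2\times\mathbb P^3$, with branch type $(2,4)$ | 20 |
| | (13) | double cover of $\mathbb P^2\times\mathbb Q^3$, with branch type $(2,2)$ | 40 |
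| | (14) | divisor of type $(2,2)$ in $\mathbb P^3\times\mathbb P^3$, or double cover of a smooth divisor of type $(1,1)$, with branch type $(2,2)$ | 40 |
| | (15) | divisor of type $(2,1)$ in $\mathbb P^3\times\mathbb Q^3$ | 60 |
| | (16) | divisor of type $(1,1)$ in $\mathbb Q^3\times\mathbb Q^3$ | 80 |
| | (17) | zero locus of $\mathcal O(1,1)\oplus\mathcal O(2,1)$ on $\mathbb P^4\times\mathbb P^3$ | 55 |
| | (18) | zero locus of $\mathcal O(1,1)^2$ on $\mathbb Q^4\times\mathbb P^3$ | 70 |
| | (19) | zero locus of $\mathcal O(2,0)\oplus(\mathcal O(1)\boxtimes\Omega(2))$ on $\mathbb P^6\times\mathbb P^3$ | 80 |
| | (20) | zero locus of $\mathcal O(1,0)^2\oplus(\mathcal U^*\boxtimes\mathcal O(1))$ on $\mathbb G(1,4)\times\mathbb P^3$ | 95 |
| | (21) | zero locus of $\mathcal O(1)\boxtimes\mathcal S^*$ on $\mathbb Q^4\times\mathbb Q^3$ | 90 |
| | (22) | zero locus of $\mathcal O(1,1)^3$ on $\mathbb P^4\times\mathbb P^4$ | 70 |
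| | (23) | divisor of type $(1,1)$ in the Pfaffian sixfold $\mathcal Y\subset\mathbb P^4\times\mathbb P^5$ described below | 85 |
| | (24) | $\mathbb P_{V_5}(\mathcal U^*)$ | 110 |
| | (25) | zero locus of $\mathcal O(1)\boxtimes(\mathcal U^*\oplus\mathcal Q)$ on $\mathbb P^5\times\mathbb G(1,3)$ | 100 |
| $F,F,F$ | (26) | divisor of type $(1,1,1)$ in $\mathbb P^2\times\mathbb P^2\times\mathbb P^2$ | 90 |
| | (27) | zero locus of $\mathcal O(1,0,1)\oplus\mathcal O(0,1,1)$ on $\mathbb P^2\times\mathbb P^2\times\mathbb P^3$ | 110 |
| $F,F,S$ | (28) | $\mathrm{Bl}_p\mathbb P^4\times_{\mathbb P^3}\mathrm{Bl}_p\mathbb P^4$ | 180 |

In (23), $\mathcal Y$ is defined by $\mu(x)\wedge\mu(x)=0$ and $\mu(x)\wedge v(y)=0$ for $(y,x)\in\mathbb P^4\times\mathbb P^5$. Here $v:\mathbb C^5\to\mathbb C^4$ is a linear surjection and $\mu:\mathbb C^6\to\Lambda^2\mathbb C^4$ is linear, with $\mu\wedge\mu$ of rank at least five.

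Families (1), (24), (28) and the general member of (19) occur in [NO], and many of the others are familiar constructions. What is new is that the list is complete. In particular, the case left open in [NO] does not occur (Remark 5.6). We say nothing about $\rho_X=1$.

## 2. Preliminaries

Throughout, $X$ is a Fano fivefold with $-K_X=2H$. A *line* is a rational curve of $H$-degree one. Families of lines are unsplit. We use [Ko] for the deformation theory of rational curves. In particular, a general deformation of a free curve avoids any given subset of codimension two.

### 2.1. Fano–Mori contractions

**Proposition 2.1.** *Let $\theta:X\to Y$ be an elementary contraction of fiber type.*

(a) *$Y$ is locally factorial with canonical Gorenstein singularities, $R^i\theta_*\mathcal O_X=0$ for $i>0$, and no divisor of $X$ is mapped to a subset of codimension at least two.*

(b) *If $\dim Y=4$, the general fiber is a line and we call $\theta$ a scroll. If $\dim Y=3$, the general fiber is $\mathbb P^1\times\mathbb P^1$, ruled by numerically equivalent lines, and we call $\theta$ a quadric fibration. In both cases only finitely many fibers have dimension three. Away from their images $Y$ is smooth, and $X$ is $\mathbb P(\theta_*H)$ in the first case and a quadric bundle in $\mathbb P(\theta_*H)$ in the second.*

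Part (a) is standard; see [Ca]. The first assertions of (b) follow from adjunction and (a). The last one is [AW, Theorem 4.1 and Remark 4.12]; see also [BW, Proposition 2.5].

For a scroll, let $Y_0$ be the locus of one-dimensional fibers and put $X_0=\theta^{-1}(Y_0)$. Then $X_0\to Y_0$ is a $\mathbb P^1$-bundle, $\dim(X\setminus X_0)\le3$ and $\dim (Y\setminus Y_0)\le1$.

We will use two further results on contractions.

- If a face spanned by rays of fiber type is contracted onto a surface, that surface is smooth [Ca, Theorem 1.1]. If its Picard number is one, it is therefore $\mathbb P^2$.
- Rays of type $D_1$ or $S$ contain lines, by the fiber locus inequality. The exceptional locus of a ray of type $S$ is a disjoint union of copies of $\mathbb P^3$ with normal bundle $\mathcal O(-1)^2$ [ABW, Theorem A].

**Lemma 2.2.** *If a ray of fiber type contains a line $f$, the polynomial $\chi(X,D)$ vanishes on the affine hyperplane $\{D\cdot f=-1\}$ of $\operatorname{Pic}X\otimes\mathbb Q$.*

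*Proof.* If $D$ is integral, all its direct images under the contraction are zero, by relative Kodaira vanishing. Integral points are Zariski dense in the hyperplane. ∎

**Lemma 2.3.** *Let $\varphi:X\to X'$ be finite and birational onto a Cohen–Macaulay variety. Assume that $\varphi$ is an isomorphism outside codimension two, or that $X'$ is Gorenstein and $\varphi^*K_{X'}\equiv K_X$. Then $\varphi$ is an isomorphism.*

*Proof.* In the first case $X'$ is normal by Serre's criterion. In the second the conductor is a numerically trivial effective divisor, hence zero. ∎

**Lemma 2.4.** *Let $\theta:X\to Y$ be a scroll or a quadric fibration, contracting a line $f$. Let $\pi:X\to\mathbb P^2$ be a contraction which does not contract $f$. Then $\pi^*\mathcal O(1)\cdot f=1$. If $\theta$ is a scroll, then $Y$ is smooth and $X$ is a divisor of type $(1,N)$ in $\mathbb P^2\times Y$, with $N$ effective and nonzero.*

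*Proof.* Put $k=\pi^*\mathcal O(1)\cdot f$. By Lemma 2.2, the polynomial $\chi(\pi^*\mathcal O(x))=(x+1)(x+2)/2$ vanishes at $-1/k$. So $k=1$.

For a scroll, the finite map $X\to\mathbb P^2\times Y$ is therefore an embedding over $Y_0$. Its image is a Cartier divisor, so Lemma 2.3 applies. A variety is smooth along a smooth Cartier divisor, so $Y$ is smooth. The coefficients of the equation of $X$ are sections of $N$, and $N\neq0$ because $\pi$ is surjective. ∎

### 2.2. Lefschetz theorems and singular Fano varieties

**Lemma 2.5.** *Let $\rho_X=2$ and let $\theta:X\to Y$ be a scroll or a quadric fibration. Let $T$ be a general very ample divisor on $Y$. Then the ample generator $L$ of $\operatorname{Pic}Y$ takes the value $1$ on $H_2(T,\mathbb Z)$.*

*Proof.* The class $\theta^*L$ is primitive in $H^2(X,\mathbb Z)$, and $\theta^{-1}(\operatorname{Sing}Y)$ has codimension at least two. So $L$ takes the value $1$ on $H_2(Y_{\rm reg},\mathbb Z)$. The group $H_2(T,\mathbb Z)$ surjects onto this one by [GM, II.1.2]. ∎

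We need the following results of Ravindra and Srinivas [RS, Theorems 1 and 2].

**(L1)** If $Y$ is normal and projective of dimension at least four, a general very ample divisor has the same class group as $Y$.

**(L2)** Let $W$ be smooth and projective of dimension at least three. Suppose that a big, base point free linear system contracts no divisor to a point. Then $\operatorname{Pic}W\to\operatorname{Pic}W'$ is injective for its general member $W'$. The same holds for numerical classes, since $H^1(\mathcal O_W)\simeq H^1(\mathcal O_{W'})$ by Kawamata–Viehweg vanishing.

Now let $Y$ be a Fano variety of dimension $n$ with canonical Gorenstein singularities, and let $L$ be an ample Cartier divisor.

**(Y1)** If $-K_Y=rL$ with $r\ge n$, then $(Y,L)$ is a projective space or a quadric. If $r=n-1$ and $L^n\ge3$, then $L$ embeds $Y$ as an arithmetically Gorenstein variety in $\mathbb P^{L^n+n-2}$ [Fu2, Fu3].

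**(Y2)** If $n=3$, then $(-K_Y)^3\le72$ [Pr].

**(Y3)** If the Seshadri constant of $-K_Y$ at a smooth point exceeds $n$, then $Y\simeq\mathbb P^n$ [LZ, Theorem 2].

## 3. Getting started

If $X$ has a ray of type $D_2$, its contraction is a smooth blow-up [CO2, Lemma 3.2], and we are in case 2 of Theorem 1.1. **From now on we assume that there is no such ray.** By [CO1, Theorem 1.1], $NE(X)$ is then simplicial and one of the following holds.

| $\rho_X$ | rays |
|---|---|
| $2$ | $\langle F,D_0\rangle$, $\langle F,D_1\rangle$, $\langle F,S\rangle$ or $\langle F,F\rangle$ |
| $\ge3$ | all of type $F$, except possibly one of type $D_1$ or $S$ |

**Setup 3.1.** Let $\rho_X=2$. Let $\theta:X\to Y$ be a scroll or a quadric fibration, contracting a line $f$. Assume that the other contraction $\sigma:X\to Y'$ also contracts a line $g$.

Define nef $\mathbb Q$-divisors $A,B$ by
$$A\cdot f=B\cdot g=0,\qquad A\cdot g=B\cdot f=1,$$
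so that $H=A+B$. We use the same letters for the corresponding classes on $Y$ and $Y'$.

Let $m$ be the least positive integer such that $mA$ is Cartier. Then $tA$ is Cartier if and only if $t\in m\mathbb Z$, and the same holds for $tB$. We will prove that $m=1$ in every case. Put
$$-K_Y=rA\quad(m\mid r),\qquad a_i=A^iB^{5-i},\qquad \chi_Y(x)=\chi(Y,xA)=\chi(X,xA).$$
The sequence $(a_i)$ is log-concave, and $a_i>0$ exactly when $5-\dim Y'\le i\le\dim Y$.

For a quadric fibration, $a_3=2(A^3)_Y$. For a scroll, the class $-K_{X/Y}=2B-(r-2)A$ has square zero on the ruled surface over any complete curve in $Y_0$. Hence
$$a_4=(A^4)_Y,\qquad a_3=(r-2)a_4,\qquad r\ge3. \tag{3.1}$$

**Lemma 3.2.** *Assume that $\chi_Y(-1)=0$.*

(a) *If $\dim Y=4$, then $\chi_Y(x)=(x+1)(x+r-1)\left(\frac{a_4}{24}x(x+r)+\frac1{r-1}\right)$.*

(b) *If $\dim Y=3$ and $r\ne2$, then $r\in\{3,4\}$ and $(A^3)_Y=\frac{12}{r(r-1)}$.*

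*Proof.* We have $\chi_Y(0)=1$ and, by Serre duality, $\chi_Y(-r-x)=(-1)^{\dim Y}\chi_Y(x)$. This gives (a).

In case (b), $\chi_Y(-r)=-1$. So $r\neq1$, and $r>0$ by Kodaira vanishing on $X$. The roots of $\chi_Y$ are then $-1$, $1-r$ and $-r/2$, which gives the degree. Finally $(-K_Y)^3=12r^2/(r-1)$, so $r\le4$ by (Y2). ∎

Put $P(u,v)=\chi(X,uA+vB-H)$. This polynomial is odd, with leading part $(uA+vB)^5/120$. It is divisible by $v$, by Lemma 2.2. If $\chi_Y(-1)=\chi_Y(-2)=0$, its values at $(-1,1)$, $(0,1)$, $(1,1)$ are $0,0,1$. These conditions leave one free parameter, $p=\chi(B-A)$, and
$$\begin{aligned}P(u,v)={}&\frac{uv}{24}\Big[(a_4u+2a_3v)(u^2-1)+(2a_2u+a_1v)(v^2-1)+12(u+v)\Big]\\&+a_0\binom{v+2}5+p\binom{v+1}3 .\end{aligned}\tag{3.2}$$

**Lemma 3.3.** *Put $\delta=a_4^2a_1-2a_2a_3a_4+a_3^3$.*

(a) *If $\theta$ is a scroll, then $\delta\ge0$.*

(b) *If $\sigma$ is small, then $0<a_2^2-a_1a_3\le\delta$.*

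(c) *If $\theta$ and $\sigma$ are both scrolls, then $a_3^2>a_2a_4$.*

*Proof.* We begin with the strict inequalities. In (b), cut $X$ with two general members of $|kB|$ and then with a general member of $|kA|$, for $k$ large and divisible. In (c), cut twice with $|kA|$ and then with $|kB|$.

In both cases the intermediate threefold contains no surface contracted to a point by the last linear system, because such surfaces move in families of dimension at most three. In (b), the first two cuts also satisfy the hypothesis of (L2), since $\sigma$ is small. In (c), $A$ and $B$ are independent on the threefold, which contains fibers of $\theta$ and on which $A\not\equiv0$. By (L2), $A$ and $B$ remain independent on the resulting surface. The Hodge index theorem gives the strict inequalities.

By the Hodge–Riemann relations and $h^{1,1}(X)=2$, the form $(\alpha,\beta)\mapsto\alpha\beta\omega$ on $H^{2,2}(X,\mathbb R)$ has exactly one negative eigenvalue when $\omega$ is ample. So it has at most one for $\omega=A$. The Gram matrix of $A^2,AB,B^2$ for this form is
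$$\begin{pmatrix}0&a_4&a_3\\a_4&a_3&a_2\\a_3&a_2&a_1\end{pmatrix},$$
with determinant $-\delta$. For a scroll the upper left $2\times2$ block is indefinite, and (a) follows.

In case (b) the lower right block is indefinite. Add the class of an exceptional $Z\simeq\mathbb P^3$. It satisfies $ZB=0$, $ZA^3=1$ and $Z^2A=c_2(N_Z)\cdot A=1$. The enlarged Gram matrix has exactly one negative eigenvalue, so its determinant $a_2^2-a_1a_3-\delta$ is not positive. ∎

## 4. Cases $\langle F,D_0\rangle$, $\langle F,D_1\rangle$ and $\langle F,S\rangle$

Let $\theta:X\to Y$ be the contraction of fiber type and $\sigma$ the birational one. Since $\sigma$ has a fiber of dimension at least three, $\dim Y\ge3$. So $\theta$ contracts a four-dimensional covering family of lines $f$.

**Lemma 4.1.** *Let $G$ be a union of at most two fibers of $\sigma$. Only finitely many lines contracted by $\theta$ and not contained in $\operatorname{Exc}(\sigma)$ meet $G$ in two distinct points. If $\sigma$ has type $D_0$ or $D_1$, its exceptional divisor $E$ satisfies $E\cdot f=1$.*

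*Proof.* A one-parameter family of such lines gives, after base change, a ruled surface with two distinct sections mapped into $G$. The pull-back of an ample divisor by $\sigma$ has positive square on this surface and degree zero on both sections. So both sections have negative self-intersection, which is impossible.

The divisor $E$ is negative on one ray, so $E\cdot f>0$. If $E\cdot f\ge2$, a general $f$ meets $E$ in two distinct points. Their images give a map from a four-dimensional family of lines to $\sigma(E)\times\sigma(E)$. Its general fiber contradicts the first assertion. ∎

Compare [BW, Lemma 6.2] for an analogous statement in even dimension.

### 4.1. Divisorial contractions

**Theorem 4.2.** *If $\sigma$ has type $D_0$, then $X$ is as in (1). If it has type $D_1$, then $X$ is as in (2)–(7).*

*Proof.* In the first case $E$ meets every fiber of $\theta$ in a finite set. So $\theta$ is a $\mathbb P^1$-bundle, and $E$ is a section by Lemma 4.1. Its normal bundle is $\mathcal O_Y(-a)$ with $a>0$, and adjunction on $E$ shows that $Y$ is Fano. Since $H^1(\mathcal O_Y(a))=0$, we get $X=\mathbb P_Y(\mathcal O\oplus\mathcal O(a))$. The index of $Y$ exceeds $a$ by a positive even number, which gives (1).

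In the second case Setup 3.1 applies, and $E=B-eA$ with $e=-E\cdot g>0$. Put $C=\sigma(E)$ and let $\Phi$ be a general fiber of $E\to C$. The intersection of $E$ with a fiber of $\theta$ is finite over $C$. So the fibers of $\theta$ have dimension at most two, and $Y$ is smooth.

*Step 1: numerical data.* Apply relative Kawamata–Viehweg vanishing to $D$ and $D-E$. It gives $R^i\sigma_*\mathcal O_E(D)=0$ for $i>0$ and $D\cdot g\ge-2$, and also $\sigma_*\mathcal O_E=\mathcal O_C$.

Thus $\chi(\Phi,tH)$ equals $1$ at $t=0$ and vanishes at $t=-1,-2$. Since $K_\Phi\equiv-(2+e)H$, it also vanishes at $-e$ and $-1-e$. It is a cubic, so
$$e\in\{1,2\},\qquad A^3\cdot\Phi=2/e .$$
We also have $\chi(E,D)=0$ whenever $D\cdot g\in\{-1,-2\}$, and this extends to rational classes. With Lemma 2.2 it gives
$$\chi_Y(-j)=\chi(X,-jA-E)=0\qquad(j=1,2).$$
Moreover $H^1(\mathcal O_C)=H^1(\mathcal O_E)=H^2(X,-E)=0$, because all direct images of $\mathcal O(-E)$ under $\theta$ vanish. So $C\simeq\mathbb P^1$. Put $k=B\cdot C>0$. Computing $A^3BE$ gives
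$$2k/e=a_3-ea_4. \tag{4.1}$$

*Step 2: $m=1$.* Suppose that $\dim Y=3$. Then $r\ne2$, since $\chi_Y(-2)=0$. By Lemma 3.2, $Y$ is a smooth Fano threefold of Picard number one with $(r,(-K_Y)^3)=(3,54)$ or $(4,64)$. So $Y$ is $\mathbb Q^3$ or $\mathbb P^3$, and $m=1$.

Suppose that $\dim Y=4$. By (3.1) and (4.1), $r>e+2$. By Lemma 3.2 and $\chi_Y(-2)=0$,
$$a_4=\frac{12}{(r-1)(r-2)} .$$
As $m^4a_4$ is an integer and $r-1$ is prime to $m$, we get $r\in\{4,5,7,13\}$. Also $m$ divides $1+e$, because $E=H-(1+e)A$.

So $m>1$ would force $m=2$, $e=1$, $r=4$ and $a_4=2$. Then $\theta_*\Phi\equiv A$ would be Cartier, a contradiction. Thus $m=1$, and $Y$ is $\mathbb P^4$, or $\mathbb Q^4$ with $e=1$.

*Step 3: equations.* By (4.1), $k=1$ if $\dim Y=4$. If $\dim Y=3$, then $k=e(A^3)_Y$, and $(A^3)_Y$ divides $A^3\cdot\Phi=2/e$. So $(Y,e,k)$ is $(\mathbb P^3,1,1)$, $(\mathbb P^3,2,2)$ or $(\mathbb Q^3,1,2)$.

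Since $H^1(X,eA)=0$, the $k+1$ sections of $B$ on $C$ lift to $X$. Together with the equation of $E$ they define a finite morphism
$$\varphi:X\to\mathbb P_Y(\mathcal O^{k+1}\oplus\mathcal O(e)),\qquad\varphi^*\xi=B.$$

- If $\dim Y=4$, then $\varphi$ is birational onto a divisor of class $\xi+bA$. By (3.1), $b=r-2-e$.
- If $(Y,e,k)=(\mathbb P^3,1,1)$, then $\varphi$ is a double cover. The Hurwitz formula gives (5).
- If $k=2$, then $E$ maps birationally onto $C\times Y\subset\mathbb P^2\times Y$, with $C$ embedded as a conic. As $E=\varphi^*(\mathbb P^2\times Y)$, the map $\varphi$ is birational onto a divisor of class $2\xi$.

In the first and third cases the image has anticanonical class $2\xi+2A$. Lemma 2.3 gives (2)–(4), (6) and (7). ∎

### 4.2. Small contractions

Here Setup 3.1 applies. Let $Z\simeq\mathbb P^3$ be a component of $\operatorname{Exc}(\sigma)$.

**Theorem 4.3.** *If $\sigma$ is small and $\dim Y=3$, then $X$ is as in (9) or (10).*

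*Proof.* We first show that $\theta$ is equidimensional. No three-dimensional component of a fiber of $\theta$ meets $Z$, since the intersection would contain a curve. Suppose that $\Psi$ is such a component.

The lines contracted by $\theta$ which meet $Z$ sweep out a closed set containing a divisor $D$ that dominates $Y$. Then $D\cdot f>0$, so $D\cap\Psi$ contains a surface. This surface is covered by lines through one of the finitely many points of $Z$ in the fiber, and that point is not on $\Psi$. These lines therefore sweep out a three-dimensional component of the fiber which meets $Z$, a contradiction.

So $Y$ is smooth. It is dominated by $\mathbb P^3$, hence $Y\simeq\mathbb P^3$ by Lazarsfeld's theorem [La]. Put $n_i=m^3a_i$. Then $n_3=2$. Expanding $B=H-A$ shows that $n_1$ is an integer and that $n_2=mH^3(mA)^2-6$. Lemma 3.3(b) reads
$$0<n_2^2-2n_1\le 8/m^3 .$$
This excludes $m\ge3$. It also excludes $m=2$, for which $n_2$ is even. So $m=1$ and $Z$ is a section of $\theta$.

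Now $X$ is a divisor of class $2\xi+bA$ in $\mathbb P(\mathcal F)$, where $\mathcal F=\theta_*B$ has rank four. The section $Z$ corresponds to a quotient $\mathcal F\to\mathcal O$, whose kernel $\mathcal K$ is the conormal bundle of $Z$ in $\mathbb P(\mathcal F)$. It fits into
$$0\to\mathcal O(-b)\to\mathcal K\to\mathcal O(1)^2\to0 .$$
Line bundles on $\mathbb P^3$ have no $H^1$, so $\mathcal F=\mathcal O\oplus\mathcal O(1)^2\oplus\mathcal O(-b)$.

In the corresponding coordinates $x,z_1,z_2,w$ the equation of $X$ is $xw+q(z_1,z_2,w)$. After a change of $x$ it becomes $xw+q(z_1,z_2)$, where the coefficients of $q$ have degree $b+2$.

The section $x=z_1=z_2=0$ lies in $X$, and $B$ has degree $-b$ on its lines. So $b\le0$. If $b\le-2$, then $q$ is a product of linear forms with constant coefficients. Then some divisor cuts a single ruling on the general fiber, which is impossible. So $b\in\{0,-1\}$. ∎

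**Theorem 4.4.** *If $\sigma$ is small and $\dim Y=4$, then $X$ is as in (8).*

*Proof.* *Step 1: $Y=\mathbb P^4$.* Let $\Sigma\subset Y$ be the finite set over which the fibers have dimension three, and put $\Delta=\theta(Z)$. Outside $\Sigma$, any two points of a fiber are joined by a line. By Lemma 4.1, $Z\to\Delta$ is injective outside a finite set.

For a general very ample $T\subset Y$, the map $Z\cap\theta^{-1}(T)\to\Delta\cap T$ is therefore a homeomorphism. As $\Delta\cap T$ is an ample divisor on the smooth threefold $T$, the map $H_2(\Delta\cap T,\mathbb Z)\to H_2(T,\mathbb Z)$ is onto. But $mA$ restricts to $\mathcal O(m)$ on $Z$. Lemma 2.5 gives $m=1$.

Now $A^3\cdot\Delta=1$, so $a_4=1$ and $\Delta\in|A|$. If $r=3$, then $a_3=1$ and $a_2\le1$, and Lemma 3.3(b) gives $0<a_1<1$, which is absurd. So $r\ge4$, and $Y=\mathbb P^4$ by (Y1). Hence $Z$ maps isomorphically onto the hyperplane $\Delta$.

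*Step 2: sections of $B$.* The sheaf $\mathcal F=\theta_*B$ is reflexive of rank two, with $c_1=3$. On $\Delta\setminus\Sigma$, the section $Z$ gives a surjection $\mathcal F|_\Delta\to\mathcal O$. Its kernel is the conormal sheaf of $Z$ in $\theta^{-1}(\Delta)$. This is the cokernel of a nonzero map
$$\mathcal O(-1)\to N_{Z/X}^*=\mathcal O(1)^2 .$$
Hence $c_2(\mathcal F)=4$ and $a_2=c_1^2-c_2=5$. Lemma 3.3(b) gives $0<25-3a_1\le a_1-3$, so $a_1\in\{7,8\}$.

By (3.2) and Kawamata–Viehweg vanishing,
$$h^0(B-2A)=\frac{a_2-a_1}2-1+p,\qquad h^0(B-A)=p,\qquad h^0(B)=\frac{a_1+a_2}2+3+p .$$
So $a_1=7$. Since $(B-2A)AB^3=-3$, the divisor $B-2A$ is not effective. Thus $p=2$ and $h^0(B)=11$.

*Step 3: the equation.* Let $z_1,z_2$ be a basis of $H^0(B-A)$. Their divisors are prime, since $B-2A$ is not effective. So they define an injection $\mathcal O(1)^2\to\mathcal F$, whose determinant is a linear form $\ell$.

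Choose $x\in H^0(B)$ outside the ten-dimensional space $H^0(A)\cdot\langle z_1,z_2\rangle$. By Cramer's rule,
$$\ell x=q_1z_1+q_2z_2$$
for some quadrics $q_1,q_2$. These are not both divisible by $\ell$. If they had a common factor $h$ modulo $\ell$, we could change $x$ by an element of the ten-dimensional space so that $h$ divides $x$. Then $x$ would lie in that space. So $\ell=q_1=q_2=0$ is a curve.

The cokernel of $(\ell,-q_1,-q_2):\mathcal O(-1)\to\mathcal O\oplus\mathcal O(1)^2$ is then reflexive with $c_1=3$. It injects into $\mathcal F$, so it equals $\mathcal F$. Its projectivization is a normal divisor of class $\xi+A$ in $\mathbb P(\mathcal O\oplus\mathcal O(1)^2)$, isomorphic to $X$ outside codimension two. The ample classes $\xi+A$ and $H$ correspond, so the two varieties are isomorphic. ∎

## 5. Case $\langle F,F\rangle$

Let $\theta:X\to Y$ and $\sigma:X\to Y'$ be the two contractions. The map $X\to Y\times Y'$ is finite, and every effective divisor on $X$ is nef.

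**Proposition 5.1.** *If $\dim Y'\le2$, then $X=\mathbb P^1\times Y$ or $X$ is as in (11)–(13).*

*Proof.* If $Y'=\mathbb P^1$, then $\theta$ is a $\mathbb P^1$-bundle. Let $G$ be a general fiber of $\sigma$. From $G^2=0$ and $\theta_*(K_{X/Y}^2)=0$ we see that $G$ is numerically proportional to $K_{X/Y}$. So $K_G\equiv\theta^*K_Y|_G$, and $G\to Y$ is étale. As $Y$ is simply connected, this map is an isomorphism, and $X=\mathbb P^1\times Y$.

Let $Y'=\mathbb P^2$, and apply Lemma 2.4. If $\theta$ is a scroll, $X$ is a divisor of type $(1,b)$ in $\mathbb P^2\times Y$ with $b>0$. Otherwise $\theta$ is equidimensional, $Y$ is smooth, and $X$ is a double cover of $\mathbb P^2\times Y$ with branch type $(2,2b)$. Again $b>0$, since $\rho_X=2$. In both cases the index of $Y$ exceeds $b$ by a positive even number, which gives (11)–(13). ∎

In the rest of the section both targets have dimension at least three. So Setup 3.1 applies to both contractions. Write $-K_{Y'}=sB$, with $m\mid s$.

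By Lemma 2.2, $\chi_Y(-1)=\chi_{Y'}(-1)=0$, and $P$ is divisible by $uv$. Thus $P$ has only terms of degree five and three. From $P(1,1)=1$ we obtain
$$h^0(H)=P(2,2)=a_4+2a_3+2a_2+a_1+8. \tag{5.1}$$

### 5.1. Classification of $Y$ and $Y'$

**Proposition 5.2.** *If $\dim Y=3$, then $r\in\{3,4\}$ and $m=1$.*

*Proof.* If $r=2$, Serre duality gives $H^2(X,-2B)\simeq H^3(Y,K_Y)^*\ne0$. This contradicts Kawamata–Viehweg vanishing, as $\dim Y'\ge3$. By Lemma 3.2, $(r,(A^3)_Y)$ is $(3,2)$ or $(4,1)$.

If $\sigma$ is a quadric fibration, let $G$ be a general fiber. If it is a scroll, let $G$ be the ruled surface obtained by pulling back $\sigma$ to a general line $f$. Then $A^2\cdot G$ equals $2$ or $s-2$, respectively.

Since $Y$ is locally factorial, $\theta_*G\equiv xA$ with $m\mid x$. As $x(A^3)_Y=A^2\cdot G$, the integer $m$ divides $2$.

Suppose that $m=2$. Then $r=4$, and $L=2A$ satisfies $-K_Y=2L$ and $L^3=8$. By (Y1), a general $T\in|L|$ is a smooth del Pezzo surface of degree eight, with $L|_T=-K_T$. It is not $\mathbb P^1\times\mathbb P^1$, by Lemma 2.5. So it is $\mathbb F_1$.

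The $(-1)$-curves of the members of a general pencil sweep out a divisor on $Y$, which is a multiple of $L$. Its intersection with $T$ consists of the $(-1)$-curve and possibly the base curve. This makes the $(-1)$-curve proportional to $K_T$, a contradiction. ∎

**Lemma 5.3.** *If both contractions are scrolls and $m>1$, then $r=s\in\{4,5\}$ and*
$$a_4+a_1=\frac{24}{(r-1)(r-2)} .$$

*Proof.* Put $a=a_4$ and $b=a_1$, so that $a_3=(r-2)a$ and $a_2=(s-2)b$. By Lemma 3.3(c), applied in both directions, we cannot have $r=s=3$.

Serre duality on $X$ gives $\chi_Y(-2)+\chi_{Y'}(-2)=0$. By Lemma 3.2 this means
$$N_1:=(r-2)(r-3)a+(s-2)(s-3)b=24-\frac{24}{r-1}-\frac{24}{s-1}. \tag{5.2}$$
The left side lies in $\mathbb Z[1/m]$, and the denominators on the right are prime to $m$. So $N_1$ is an integer. So are
$$N_2=(2r-3)a+(2s-3)b=h^0(H)-8,\qquad N_3=m\big((6r-8)a+(4s-7)b\big)=H^4\cdot mA .$$

We claim that $ma$ and $mb$ are integers. Otherwise there is a prime $p\mid m$ and a power $p^\nu$ with the following properties in $\mathbb Z_{(p)}$: it is divisible by $pm$, and $\alpha=p^\nu a$, $\beta=p^\nu b$ are integral and not both divisible by $p$.

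The integrality of $N_1+2N_2=(r^2-r)a+(s^2-s)b$ gives $r\alpha+s\beta\equiv0 \pmod{pm}$. Then $N_2$ gives $3(\alpha+\beta)\equiv0\pmod{pm}$, so $\alpha+\beta\equiv0\pmod p$. Finally $N_3$ gives $8\alpha+7\beta\equiv0\pmod p$. Hence $p$ divides both $\alpha$ and $\beta$, a contradiction.

Suppose that $r<s$. Then $s\ge2m$. Since $b\ge1/m$, equation (5.2) gives $(s-2)(s-3)<24m\le12s$, so $s\le16$. For $3\le r<s\le16$, the right side of (5.2) is an integer only if $r,s\in\{3,4,5,7,9,13\}$ or $(r,s)=(11,16)$. The only such pair which is not coprime is $(3,9)$. It gives $m=3$ and $b=3/14$, contrary to the claim.

So $r=s\geq4$, and (5.2) gives the stated value of $a+b$. Now $N_2=24(2r-3)/((r-1)(r-2))$, and $2r-3$ is prime to the denominator. Hence $(r-1)(r-2)$ divides $24$, and $r\in\{4,5\}$. ∎

The next proof bounds a volume through multiplicities at a general point, in the spirit of [Hw]. The differentiation argument comes from [EKL].

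**Proposition 5.4.** *If both contractions are scrolls, then $m=1$.*

*Proof.* Suppose that $m>1$. By Lemma 5.3 and symmetry, we may assume that $r=4$ and $a_4\ge2$, or that $r=5$ and $a_4\ge1$.

*Step 1: a rational curve $C$ through a very general point of $Y$ has $-K_Y\cdot C\ge3$.* Lift $C$ to a rational curve through a very general point of $X$. The lift is free, so we can deform it into $X_0$. On its normalization, $\theta_*H$ pulls back to an ample bundle of rank two and degree $-K_Y\cdot C$.

If this degree is less than three, the bundle is $\mathcal O(1)^2$. Then $X$ has a covering family of lines on which $-\theta^*K_Y$ has degree two. Since $\rho_X=2$, the rationally connected quotient of this family is not a point [Ko, IV.3.13.3 and IV.4.16]. So some nonzero effective divisor has degree zero on the family. This divisor is nef, so the lines are extremal. They are then numerically equivalent to $g$, and $r=2$, a contradiction.

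*Step 2: curves of $A$-degree one.* A general $g$ lies in $X_0$, and $\theta|_g$ is a free curve in $Y_0$ of anticanonical degree $r\le5$. Let $h$ be a very general deformation of it. By Step 1, $h$ is birational onto its image. We claim that
$$h^*T_Y=\mathcal O(2)\oplus\mathcal O(1)^{r-2}\oplus\mathcal O^{5-r}.$$
Otherwise the image of $h$ moves while keeping two very general points fixed. In some stable limit the two marked points lie on different components; if not, we would obtain a ruled surface with two disjoint negative sections. The limit cycle then has at least two components passing through very general points. Step 1 gives $r\ge6$, a contradiction.

So the curves of this family through a general $y\in Y$ sweep out a set of dimension $r-1$. A section of $kA$ that vanishes to order greater than $k$ at $y$ vanishes on all of them.

*Step 3: $r=5$.* For $k>0$ divisible by $m$, the space $H^0(Y,kA)$ injects into the space of $k$-jets at $y$. On the other hand, Lemma 3.2 and $a_4\ge1$ give $h^0(kA)\ge\binom{k+4}4$. So $kA$ generates $k$-jets at $y$, and the Seshadri constant of $-K_Y$ is at least five. By (Y3), $Y=\mathbb P^4$. Then $a_4=1/m^4<1$, a contradiction.

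*Step 4: $r=4$.* Let $D_y\in|xA|$, with $m\mid x$, be a prime divisor swept out by our curves through $y$. Let $\mu$ be its multiplicity at $y$. The space $H^0(D_y,kA)$ injects into $\mathcal O_{D_y,y}/\mathfrak m_y^{k+1}$. Letting $k$ grow gives
$$xa_4=A^3\cdot D_y\le\mu .$$

After a generically finite base change, the divisors $D_y$ form a family in $|xA|$. This family is not constant, because $y$ is general. Differentiating their equations gives a section of $xA$ which does not vanish on $D_y$ and has order at least $\mu-1$ at $y$. Hence $\mu-1\le x$.

So $2x\le x+1$. This gives $x=1$ and $m=1$, a contradiction. ∎

Thus $m=1$ and $r,s\ge3$. By (Y1) and factoriality, $Y$ is one of the following varieties. The same list describes $Y'$, $s$ and $(a_1,a_2)$.

| $Y$ | $\mathbb P^3$ | $\mathbb Q^3$ | $\mathbb P^4$ | quadric fourfold of rank $\ge5$ | del Pezzo fourfold of degree $d$ |
|---|---|---|---|---|---|
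| $r$ | 4 | 3 | 5 | 4 | 3 |
| $(a_4,a_3)$ | $(0,2)$ | $(0,4)$ | $(1,3)$ | $(2,4)$ | $(d,d)$ |

The del Pezzo fourfolds may have isolated singularities. By Lemma 3.3(c), $Y$ and $Y'$ are not both del Pezzo fourfolds.

### 5.2. Classification of $X$

**Theorem 5.5.** *If $\dim Y\ge3$ and $\dim Y'\ge3$, then $X$ is as in (14)–(25).*

*Proof.* Let $\bar X$ be the image of the finite map $\varphi:X\to Y\times Y'$.

**Two quadric fibrations.** The cycle $\varphi_*X$ has type $(2/\deg Y,\,2/\deg Y')$. If $\varphi$ is birational, adjunction and Lemma 2.3 give the divisors in (14)–(16). Otherwise $X$ is a double cover of a divisor of type $(1,1)$ in $\mathbb P^3\times\mathbb P^3$.

The bilinear form defining $\bar X$ has rank at least three, since $\theta$ maps no divisor to a line. So $\bar X$ has at most one ordinary double point, and it is locally factorial. The double cover is then flat, so $\bar X$ is smooth. The Hurwitz formula gives the second case of (14).

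From now on $\theta$ is a scroll. Exchanging the two contractions if necessary, we may assume that $Y'$ is a projective space or a quadric, and that $(Y,Y')$ is not of the form (quadric, $\mathbb P^4$).

The fibers of $\theta$ over $Y_0$ map to lines of $Y'$. The Plücker polarization pulls back to $\det\theta_*B=(r-2)A$. We will use two facts.

(∗) *These lines do not all lie in a hyperplane, and the general one misses any given subset of codimension two in $Y'$.* This follows from Proposition 2.1(a).

(∗∗) *If $\bar X$ lies in a Cohen–Macaulay scheme $X'$ of pure dimension five and of degree $H^5$ with respect to $\mathcal O(1,1)$, then $X\simeq X'$.* Indeed $X'=\bar X$, and $\varphi$ is an embedding over $Y_0$, so Lemma 2.3 applies.

Here $H^5=5(a_4+2a_3+2a_2+a_1)$ is known from the last table. The degrees of the zero loci below are computed from their Chern classes and agree with it. Note also that if $X$ is the zero locus of a regular section on $Y\times Y'$, then $Y$ is smooth.

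**The target $Y'$ is a quadric.** Let $V=\mathbb C^4$. Write the equation of $Y'$ as $\mu(x)\wedge\mu(x)=0$, where $\mu$ is a linear map to $\Lambda^2V$. Either $\mu$ is an isomorphism, or its image is the hyperplane defined by a symplectic form $\omega$ on $V$.

A general line of our family is sent by $\mu$ to a pencil $\{v\wedge w: w\in\ker\phi\}$, where $v\in V$, $\phi\in V^*$ and $\phi(v)=0$. The vectors $v$ and $\phi$ are given by sections of $iA$ and $jA$ on $Y$, in each case without common factor. If $\mu$ is not an isomorphism, then $\phi=\omega(v)$ and $i=j$.

The Plücker polarization on the variety of lines of $\mathbb G(1,3)$ is $\mathcal O(1,1)$. So $i+j=r-2$ if $Y'$ is smooth. If $Y'$ is a cone, the fiber of $\sigma$ over the vertex has dimension three, by Proposition 2.1. The lines through the vertex then correspond to a divisor of $Y$, and $i+j<r-2$.

If $v$ took values in a hyperplane $V_3\subset V$, all our lines would meet the linear subspace $\mu^{-1}(\Lambda^2V_3)$ of $Y'$. This contradicts (∗). So the four components of $v$ are linearly independent, and so are those of $\phi$. In particular $i,j\ge1$ and $r\in\{4,5\}$. By duality we may assume that $i=1$.

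- *$Y'=\mathbb Q^3$.* Then $r=4$, and $v$ defines a section of $\mathcal O(1)\boxtimes\mathcal S^*$ vanishing on $\bar X$. Its zero locus has lines as fibers over $\{v\ne0\}$, and $\{v=0\}$ has dimension at most one. So it has pure dimension five, and (∗∗) gives (21).

- *$\dim Y'=4$ and $r=4$.* Then $i=j=1$ and $Y'$ is smooth. By symmetry $Y$ is smooth. The quadratic form $\phi(v)$ is not identically zero. Otherwise $\phi=\omega'(v)$ for a skew form $\omega'$, and all our lines would lie in a hyperplane. So $\phi(v)$ is the equation of $Y$. Now $\bar X$ lies in
$$X'=\{(y,U)\in\mathbb P^5\times\mathbb G(1,3): v(y)\in U\subset\ker\phi(y)\}.$$
This scheme lies over $Y$. Its fibers are lines, except over the two disjoint lines $\{v=0\}$ and $\{\phi=0\}$, where they are planes. By (∗∗) we get (25).

- *$\dim Y'=4$ and $r=5$.* Then $\bar X$ lies in the scheme $\mathcal Y$ of the introduction. Its five equations are the Pfaffians of $\mu(x)+v(y)\wedge e\in\Lambda^2(V\oplus\mathbb Ce)$. Over $\{v\ne0\}$ its fibers are reduced planes, and over the point $\{v=0\}$ the fiber is $Y'$. So the Pfaffians generate a Gorenstein prime ideal of codimension three [BE]. This ideal contains exactly four independent forms of type $(1,1)$. The class of $\mathcal Y$ is $2A^2B+2AB^2+B^3$, so its degree is $85$. By (5.1), $h^0(H)=25$, so at least five forms of type $(1,1)$ vanish on $\bar X$. One of them cuts $\mathcal Y$ properly, and (∗∗) gives (23).

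**The target $Y'$ is a projective space and $r\ge4$.** Every nonzero form of type $(1,1)$ vanishing on $\bar X$ defines a prime divisor, because $\bar X$ dominates both factors.

- *$Y=\mathbb P^4$ and $Y'=\mathbb P^3$.* By (3.2), $h^0(A+B)=19$ and $h^0(2A+B)=54$. So $\bar X$ satisfies an equation of type $(1,1)$ and at least six of type $(2,1)$. One of the latter is not a multiple of the former, and (∗∗) gives (17).

- *$Y$ is a quadric and $Y'=\mathbb P^3$.* Here $h^0(H)=22$. So there are two independent equations of type $(1,1)$, and (∗∗) gives (18).

- *$Y=Y'=\mathbb P^4$.* Here $h^0(H)=22$, so there are three independent equations $\beta_1,\beta_2,\beta_3$. View them as linear forms on $Y'$ depending on $y\in Y$. For general $y$, the forms $\beta_1(y),\beta_2(y)$ span a two-dimensional space $\Pi(y)$.

  Suppose that $\sum p_i(y)\beta_i(y)=0$, with coprime forms $p_i$, necessarily of positive degree. Then $p_3$ divides $\beta_1\wedge\beta_2$. So the Plücker coordinates of $\Pi(y)$ have degree at most one, and the $\Pi(y)$ fill a linear subspace of the Grassmannian. Either they share a linear form, or they lie in a fixed three-dimensional space. Accordingly our lines lie in a hyperplane, or they all meet a fixed line. Both contradict (∗).

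  Hence $\bar X$ is a component of $\{\beta_1=\beta_2=\beta_3=0\}$. Its degree is $70$, which is the degree of $\mathbb P^4\times\mathbb P^4$. By the refined Bézout theorem [Fl, Example 12.3.1] there is no other component. By (∗∗) we get (22).

**The target $Y'$ is a projective space and $r=3$.** Lemma 3.3(a) gives $d\ge2a_2-a_1$. So $d\ge4$ if $Y'=\mathbb P^3$, and $d\ge5$ if $Y'=\mathbb P^4$.

By (Y1) and (L1), a general hyperplane section of $Y\subset\mathbb P^{d+2}$ is a smooth del Pezzo threefold with Picard group $\mathbb ZA$. Hence $d\le5$. Every hyperplane section of $Y$ is a prime divisor, so every nonzero quadric containing $Y$ has rank at least five.

Our lines are given by a skew matrix $p(y)$ of linear forms, of size four or five. Its $4\times4$ Pfaffians vanish on $Y$, and they are linearly independent. Otherwise, after projecting from a point if $Y'=\mathbb P^4$, our lines would belong to a linear subspace of $\mathbb G(1,3)$, contrary to (∗).

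If $d=4$, then $Y$ is cut out by $\operatorname{Pf}(p)$ and a second quadric $q'$. The equations $q'(y)=0$ and $p(y)\wedge x=0$ define a scheme $X'$ as in (19), lying over $Y$. Its fibers over $\{p\ne0\}$ are lines, and $\{p=0\}$ has dimension at most one. So (∗∗) gives (19).

If $d=5$, then by [BE] the ideal of $Y$ is generated by the Pfaffians of a linear map $M:\mathbb C^8\to\Lambda^2\mathbb C^5$. When $Y'=\mathbb P^4$ we may take $M=p$.

When $Y'=\mathbb P^3$, we may choose coordinates so that $\operatorname{Pf}(p)=\operatorname{Pf}(M_4)$ for a principal $4\times4$ submatrix $M_4$. This quadric has rank at least five, so its radical is the kernel of both $p$ and $M_4$. By Witt's theorem, $p$ and $M_4$ differ by an element of $O(\Lambda^2\mathbb C^4)$. After a change of coordinates in $Y'$, the matrix $p$ is $M_4$ or its Hodge dual.

If $p=M_4$, then $\theta_*B\simeq M^*\mathcal U^*$ outside codimension two. This bundle has five independent sections, whereas $h^0(B)=4$. So $p$ is the dual of $M_4$. In other words, the line attached to $y$ is the pencil of hyperplanes of $\mathbb P^4$ containing the line $M(y)$ and a fixed point.

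In both cases the line attached to $y$ depends only on $M(y)$. If $M(y_0)=0$ for some point $y_0$, the fibers of $\bar X\to Y'$ are cones with vertex $y_0$. For $Y'=\mathbb P^4$ this makes $\theta^{-1}(y_0)$ a divisor, which is impossible. For $Y'=\mathbb P^3$ it is impossible too: a general fiber of $\sigma$ is mapped birationally by a subsystem of $|\mathcal O(1,1)|$, hence onto a smooth quadric.

So $Y$ is a linear section of $\mathbb G(1,4)$. If $Y'=\mathbb P^4$, then $\bar X\subset\mathbb P_Y(\mathcal U^*)$, and (∗∗) gives (24). If $Y'=\mathbb P^3$, then $\bar X$ lies in the zero locus of a section of $\mathcal U^*\boxtimes\mathcal O(1)$ on $Y\times\mathbb P^3$. Its fibers are lines, except over $\{M_4=0\}$, which has dimension at most two and over which they are planes. So (∗∗) gives (20). ∎

**Remark 5.6.** If $\rho_X=2$ and $\theta:X\to Y$ is a scroll, then $Y$ has index at least two. We have seen this when there is no ray of type $D_2$. For the blow-ups in [CO2], the supporting divisor of $\theta$ given there has degree one on the lines of the other ray. So $m=1$, and (3.1) applies. Thus the case of a $\mathbb P^1$-bundle over a fourfold of index one, left open in [NO], does not occur.

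## 6. The case $\rho_X\ge3$

**Theorem 6.1.** *If $\rho_X\ge3$, then $X$ is a product with $\mathbb P^1$ or is as in (26)–(28).*

*Proof.* If $X$ is a $\mathbb P^1$-bundle, then by [NO, Theorem 1.1] it is a product with $\mathbb P^1$, or the manifold (28), or one of four blow-ups along surfaces. The last ones were excluded in Section 3. So assume that $X$ is not a $\mathbb P^1$-bundle.

Let $R_1,\dots,R_\rho$ be the rays, with contractions $\theta_i:X\to Y_i$, ordered so that $R_2,\dots,R_\rho$ are of fiber type. Each $\theta_i$ has a fiber of dimension at least two, and of dimension three if it is birational. Let $\psi_k:X\to S_k$ be the contraction of the facet opposite to $R_k$.

*Step 1: the contractions.* If $R_k$ is of fiber type, no fiber of $\psi_k$ contains a divisor. Such a divisor would be finite over $Y_k$, hence positive on $R_k$, and $\theta_k$ would be a $\mathbb P^1$-bundle.

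Let $G$ be contained in a fiber of the contraction of a face which does not contain a ray $R_j$ of fiber type. Then $\theta_j^{-1}\theta_j(G)$ has dimension at least $\dim G+5-\dim Y_j$. It is contracted by the face obtained by adding $R_j$.

Start with a largest fiber of $\theta_1$ and add $R_2,\dots,R_{\rho-1}$. The bound on the fibers of $\psi_\rho$ shows that $\rho=3$ and that $R_1$ is of fiber type. Repeating the argument in any order shows that every $\theta_i$ is a scroll with fibers of dimension at most two. So the $Y_i$ are smooth, and $\dim S_k\in\{2,3\}$.

Let $f_i$ be a line in $R_i$, and let $A_1,A_2,A_3$ be the dual basis. Then $H=A_1+A_2+A_3$, and $A_k$ is the pull-back of an ample $\mathbb Q$-divisor on $S_k$.

*Step 2: some $S_k$ is a surface.* Otherwise the general fiber of every $\psi_k$ is $\mathbb P^1\times\mathbb P^1$, ruled by lines of the two contracted rays. Then $K_{X/Y_1}$ has degree zero on $f_2$ and $f_3$, so $-K_{X/Y_1}\equiv2A_1$.

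Hence $A_1^2\cdot\theta_1^*L^3=0$ for $L$ ample on $Y_1$. But this number is positive, since $X\to S_1\times Y_1$ is finite, $\dim S_1\ge2$ and $\dim Y_1\ge3$.

*Step 3: equations.* We may assume that $S_3=\mathbb P^2$. By Lemma 2.4, $A_3=\psi_3^*\mathcal O(1)$, and $X$ is a divisor of type $(1,N)$ in $\mathbb P^2\times Y_3$. By adjunction
$$-K_{Y_3}=N+2(A_1+A_2),$$
where $A_1+A_2$ is an ample Cartier divisor on $Y_3$.

Effective divisors on $X$ are nef, so $N=n_1A_1+n_2A_2$ with nonnegative integers $n_i$. We may assume that $n_1>0$. The general fiber of $Y_3\to S_2$ has index at least $n_1+2\ge3$ and dimension at most two. So it is $\mathbb P^2$, $n_1=1$ and $S_2=\mathbb P^2$. By Lemma 2.4, $A_2=\psi_2^*\mathcal O(1)$, so $A_1$ is Cartier as well.

All fibers of $Y_3\to S_2$ have dimension two, by Step 1. An equidimensional fibration whose general polarized fiber is $(\mathbb P^2,\mathcal O(1))$ is a projective bundle [Fu1, Lemma 2.12]. So $Y_3=\mathbb P(\mathcal G)$, where $\mathcal G$ is nef of rank three with tautological class $A_1$. The canonical bundle formula gives $n_2=1-c_1(\mathcal G)$, so $c_1(\mathcal G)\le1$.

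By [SW], $\mathcal G$ is $\mathcal O^3$, $T_{\mathbb P^2}(-1)\oplus\mathcal O$ or $\mathcal O^2\oplus\mathcal O(1)$. The last bundle is excluded because $\dim S_1\le3$. In the first case $Y_3=\mathbb P^2\times\mathbb P^2$ and $N=\mathcal O(1,1)$, which gives (26). In the second, $Y_3$ is a divisor of type $(1,1)$ in $\mathbb P^2\times\mathbb P^3$ and $N=\mathcal O(0,1)$, which gives (27). ∎

*End of the proof of Theorem 1.1.* The classification follows from Theorems 4.2–4.4, Proposition 5.1, Theorem 5.5 and Theorem 6.1. It remains to check that the families occur. For (1), (24) and (28), see [NO].

The general member of each other family is smooth by Bertini's theorem, with three cases needing comment.

- In (10), the equation $xw+y_0z_1^2+y_1z_1z_2+y_2z_2^2=0$ defines a smooth member.
- In (11) with $Y=V_1$, three general members of $|\mathcal O(1)|$ meet transversally, also at the base point.
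- In (23), when $\mu$ is an isomorphism, $X$ is a zero locus of the globally generated bundle $\mathcal O(1,1)\oplus(\mathcal O(1)\boxtimes\mathcal Q)$ on $\mathbb P^4\times\mathbb G(1,3)$.

Adjunction shows that $-K_X$ is twice an ample class of degree one on some curve, so the index is two.

The Picard number is given by the Lefschetz theorem in (5), (11)–(16) and (26). In (6), (7), (9) and (10), $X$ is a quadric bundle whose fibers are irreducible in codimension one. Its discriminant is reduced and nonzero, so the two rulings are numerically equivalent and $\rho_X=2$. In the remaining cases $X$ is, outside codimension two, a $\mathbb P^1$-bundle over $\mathbb P^4$, $\mathbb Q^4$, $V_4$, $V_5$ or, in (27), $\mathbb P^2\times\mathbb P^2$.

The faces of $NE(X)$ are supported by $A$ and $\xi$ in (2)–(10), and by the hyperplane classes of the factors in (11)–(27). The corresponding maps have the stated types. ∎
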